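\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\cHB}{\overline{c}_{HB}}
\newcommand{\cHW}{\overline{c}_{HW}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Constraints on the anomalous Higgs boson couplings from decay
correlations in diboson production at muon collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the sensitivity to the dimension-six coefficients $\cHB$ and $\cHW$ of the processes $\mu^-\mu^+\to ZH$ and $W^-W^+$ at a muon collider with $\sqrt s=10$ TeV and 10 ab$^{-1}$. Two explicit weights, built from the $W$ decay angles, double the information obtained by counting semileptonic events. A third makes fully hadronic events usable without a charge measurement. With unpolarized beams, the 95\% C.L. limits are $\cHB\in[-7.3;6.6]\times10^{-6}$ and $\cHW\in[-3.0;2.9]\times10^{-6}$. They are about 800 and 1400 times tighter than those from $Z\gamma\gamma$ production, and 1.35 and 1.10 times tighter than the best earlier tree-level projections known to us. We prove that no tree-level analysis of two-body final states with these beams can gain more than a further factor of 2.9 and 2.3. We also obtain $|\widetilde c_{HB}|<2.0\times10^{-3}$. The calculation is analytic, with statistical errors and assumed efficiencies.
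\end{abstract}

\maketitle

\section{Introduction} \label{Sec1}

Since the Higgs boson was observed \cite{Higgs}, its couplings to the electroweak gauge bosons have been a central test of the Standard Model (SM). Heavy new particles would modify them through higher-dimensional operators, some of whose effects grow with energy. A multi-TeV muon collider is well suited to such a search, because the whole beam energy is available to the hard process.

For $\sqrt s=10$ TeV and ${\cal L}_{\rm int}=10$ ab$^{-1}$, Spor bounded the coefficients $\cHB$ and $\cHW$ at a few times $10^{-3}$ using $Z\gamma\gamma$ production \cite{Spor1}, and later at about $2\times10^{-4}$ using $HZZ$ production \cite{Spor2}. Other recent studies of Higgs operators at this machine are Refs.~\cite{Chenarani,Biswas}. The strongest projections known to us come from high-energy $ZH$ and $W^-W^+$ production and are written in a different notation. Those of Buttazzo, Franceschini and Wulzer \cite{BFW} correspond to about $10^{-5}$ for $\cHB$ and $3\times10^{-6}$ for $\cHW$. Chen et al.~\cite{Chen} extended that analysis to include electroweak radiation, without using decay angles.

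In these projections the $W^-W^+$ channel is limited by the large background of transverse $W$ pairs. In this study, we reduce its effect with event weights whose means and covariances we compute in closed form. The use of $W$ decay angles goes back at least to Ref.~\cite{HPZH}. Azimuthal interference was exploited in Ref.~\cite{PRW} and in the differential analysis of Ref.~\cite{BFW}. Event weighting is the idea behind optimal observables \cite{OO}, which have been applied numerically to $W$ pairs in global fits \cite{Global}. Our contributions are the explicit weights, including a charge-blind one for hadronic events, the resulting limits, and a bound on how far they can be improved.

\section{Effective operators and diboson amplitudes} \label{Sec2}

In the Strongly Interacting Light Higgs (SILH) basis \cite{SILH}, we add to the SM Lagrangian
\begin{equation}
\begin{split}
\Delta{\cal L}={}&\frac{ig}{m_W^2}D^\mu\Phi^\dagger\sigma_kD^\nu\Phi\,
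\big(\cHW W^k_{\mu\nu}+\widetilde c_{HW}\widetilde W^k_{\mu\nu}\big)\\
&+\frac{ig'}{m_W^2}D^\mu\Phi^\dagger D^\nu\Phi\,
\big(\cHB B_{\mu\nu}+\widetilde c_{HB}\widetilde B_{\mu\nu}\big).
\end{split}
\label{lag}
\end{equation}
The coefficients $\cHW$, $\cHB$ and $\widetilde c_{HB}$ are normalized as in Ref.~\cite{Spor1}. The $\widetilde c_{HW}$ operator printed there is half of ours. The CP-violating coefficients are set to zero until the end of Section~\ref{Sec4}. We work at tree level and at leading power in $m_W/\sqrt s$, with narrow bosons. The inputs are $g=0.65$, $t_W^2=g'^2/g^2=0.3$ and $m_W=80.4$ GeV.

After integration by parts, the term of the $\cHB$ operator with one gauge field is
\[
\frac{ig'\cHB}{2m_W^2}\,(\Phi^\dagger\overleftrightarrow{\partial}^{\!\mu}\Phi)\,\partial^\nu B_{\mu\nu}.
\]
For $s$-channel exchange, $\partial^\nu B_{\mu\nu}\to sB_\mu$. The operator therefore multiplies the SM hypercharge vertex of the doublet by $1+b$. In the same way, $\cHW$ multiplies the isospin vertex by $1+w$, where
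\begin{equation}
b=\frac{s}{m_W^2}\cHB,\qquad w=\frac{s}{m_W^2}\cHW,\qquad \frac{m_W^2}{s}=6.464\times10^{-5}.
\label{wb}
\end{equation}
If the SILH coefficients $\overline c_B$ and $\overline c_W$ are nonzero, our results apply to $\cHB+\overline c_B$ and $\cHW+\overline c_W$.

By the equivalence theorem, the longitudinal $W^-W^+$ and $ZH$ amplitudes for a left- or right-handed muon are, up to phases, $\frac14g^2\sin\theta$ times $a_{L,R}$ and $z_{L,R}$, respectively \cite{FPPRW,BFW}:
\begin{equation}
\begin{gathered}
a_L=1+w+t_W^2(1+b),\qquad z_L=1+w-t_W^2(1+b),\\
a_R=z_R=2t_W^2(1+b).
\end{gathered}
\label{az}
\end{equation}
The numbers of $W_LW_L$ and $ZH$ events produced by unpolarized beams are $N_0S$ and $N_0R$, with
\begin{equation}
S=a_L^2+a_R^2,\qquad R=z_L^2+z_R^2,\qquad N_0=\frac{g^4{\cal L}_{\rm int}}{1536\pi s}=1440.
\end{equation}
In the SM, $a_L=1.3$, $S=2.05$ and $R=0.85$. This gives $\sigma(ZH)=122$ ab, in agreement with Ref.~\cite{BFW}.

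We also need the transverse amplitudes and their phases. Write $c=\cos\theta$, and $s_\alpha=\sqrt{1-\alpha^2}$ for any cosine $\alpha$. Take the $z$ axis along the $W^-$ momentum $k_-$, and the $\mu^-$ momentum $p$ along $(-s_c,0,c)$. The left- and right-handed muon currents are $\bm j=\sqrt s\,(c,\mp i,s_c)$. Let $\bm e_\pm=(1,\pm i,0)/\sqrt2$.

The transverse amplitudes that survive at high energy have $J_z=\pm2$ and come from neutrino exchange alone \cite{HPZH}. Both conjugated polarization vectors then equal $n=e_\mp$. Since $n^2=n\cdot k_-=0$ and $t=-s(1-c)/2$,
\begin{equation}
{\cal M}_{\pm2}=-\frac{g^2}{t}(n\cdot p)(n\cdot j)=\frac{g^2}{2}\,s_c\,\frac{\pm1-c}{1-c}.
\label{TT}
\end{equation}
The tensors that multiply the conjugated rest-frame polarization vectors are therefore
\begin{equation}
\begin{split}
{\cal M}_L&=\tfrac14g^2s_c\,\big(-a_L\hat{\bm z}\hat{\bm z}+2\bm e_+\bm e_+-2r\,\bm e_-\bm e_-\big),\qquad r=\frac{1+c}{1-c},\\
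{\cal M}_R&=-\tfrac14g^2s_c\,a_R\,\hat{\bm z}\hat{\bm z}.
\end{split}
\label{tensor}
\end{equation}

\section{Analysis of signal and background distributions} \label{Sec3}

In each $W$ rest frame, let the decay fermion (as opposed to the antifermion) have angles $(\vartheta_i,\varphi_i)$ with respect to the axes above. Its decay current is proportional to $\bm d_i=\hat{\bm\vartheta}_i+i\hat{\bm\varphi}_i$. With $\zeta_i=\tan(\vartheta_i/2)\,e^{i\varphi_i}$,
\begin{equation}
\big(\bm d_i\cdot\hat{\bm z},\ \bm d_i\cdot\bm e_+,\ \bm d_i\cdot\bm e_-\big)
=\sin\vartheta_i\Big(-1,\ -\frac{\zeta_i}{\sqrt2},\ \frac{1}{\sqrt2\,\zeta_i}\Big).
\label{dec}
\end{equation}
Contracting Eq.~(\ref{tensor}) with $\bm d_1\bm d_2$ gives $\frac14g^2s_c\sin\vartheta_1\sin\vartheta_2$ times
\begin{equation}
A_L=-a_L+\zeta_1\zeta_2-\frac{r}{\zeta_1\zeta_2},\qquad A_R=-a_R.
\label{A}
\end{equation}

Put $x=\cos\vartheta_1$, $y=\cos\vartheta_2$ and $\phi=\varphi_1+\varphi_2$. We denote by $\av{\cdot}$ the average in which the azimuths are uniform and $c,x,y$ are independent, each with density $\frac34(1-\alpha^2)$ on $[-1,1]$. The polynomial averages below follow from
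\begin{equation}
\av{\alpha^{2m}}=\frac{3}{(2m+1)(2m+3)},\qquad \av{\alpha^{2m+1}}=0.
\label{mom}
\end{equation}
For a sample with efficiency $\epsilon$, branching fractions included, the event density with respect to this measure is $\epsilon N_0f$, where $f=|A_L|^2+|A_R|^2$. The events form a Poisson process, so weighted sums $M_i=\sum_{\rm events}\psi_i$ obey
\begin{equation}
{\rm E}[M_i]=\epsilon N_0\av{\psi_if},\qquad {\rm Cov}(M_i,M_j)=\epsilon N_0V_{ij},\qquad V_{ij}=\av{\psi_i\psi_jf}.
\label{poisson}
\end{equation}

We use three disjoint samples.

{\it (i) $ZH$ events.} These are counted. As in Ref.~\cite{BFW}, we take $\epsilon_Z=0.26$ and negligible background.

{\it (ii) Semileptonic $W$ pairs.} We take $\epsilon_s=0.44$, again as in Ref.~\cite{BFW}. Equation~(\ref{A}) is symmetric in the two decays, so we let $x$ refer to the leptonic one. For either charge, the charged lepton has energy $\sqrt s(1+x)/4$, and the two subjets have energies $\sqrt s(1\pm y)/4$.

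The quark cannot be distinguished from the antiquark. We therefore average over $(y,\phi)\to(-y,\phi+\pi)$, which turns $f$ into
\begin{equation}
f_s=S+P_yT-2r\cos2\phi+a_LI,
\label{fs}
\end{equation}
where
\begin{equation}
P_y=\frac{1+y^2}{1-y^2},\qquad T=\frac{1-x}{1+x}+r^2\,\frac{1+x}{1-x},\qquad
I=\frac{4(1+cx)\,y\cos\phi}{(1-c)\,s_xs_y}.
\end{equation}
The background is $P_yT-2r\cos2\phi$. Since $T\ge2r$, with equality at $x=-c$, it vanishes at $x=-c$, $y=0$, $\cos2\phi=1$. This zero exists at every production angle and survives the quark--antiquark ambiguity. We choose bounded weights that favor its neighborhood and suppress the forward peak:
\begin{equation}
\begin{gathered}
\psi_1=q\,s_x^2s_y^2\big(1+\tfrac14\cos2\phi\big),\qquad \psi_2=q\,s_xs_y\,y\cos\phi,\\
q=(1-c)(1-cx).
\end{gathered}
\label{psi12}
\end{equation}
Neither weight depends on which subjet is called the quark.

Let $\Delta$ denote the shift from the SM value. Parity in $y$ gives $\av{\psi_1I}=\av{\psi_2}=0$. Hence, to all orders in $w$ and $b$,
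\begin{equation}
\begin{split}
\Delta\av{\psi_1f_s}&=\av{s_x^2}\av{s_y^2}\,\Delta S=\tfrac{16}{25}\,\Delta S,\\
\Delta\av{\psi_2f_s}&=2\av{1-c^2x^2}\av{y^2}\,\Delta a_L=\tfrac{48}{125}\,\Delta a_L.
\end{split}
\label{shift}
\end{equation}

The covariances need the averages over $(c,x)$ in Table~\ref{tab1}. They follow from Eq.~(\ref{mom}), because $(1-c)^2r=s_c^2$ and
\[
(1-c)^2s_x^2\,T=(1-c)^2(1-x)^2+(1+c)^2(1+x)^2.
\]

\begin{table}[ht]
\caption{Averages entering the covariance of $\psi_1$ and $\psi_2$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & $G_n=\av{q^2s_x^n}$ & $T_n=\av{q^2s_x^nT}$ & $U_n=\av{q^2s_x^nr}$\\ \hline
2 & $1216/1225$ & $2944/1225$ & $32/49$\\
4 & $3104/3675$ & $1408/735$ & $2048/3675$
\end{tabular}
\end{ruledtabular}
\end{table}

The averages over $y$ are $\av{s_y^4}=\frac{24}{35}$, $\av{s_y^4P_y}=\frac{32}{35}$, $\av{y^2s_y^2}=\frac4{35}$ and $\av{y^2s_y^2P_y}=\frac27$. For the cross term we also use $\av{(1-c)(1-cx)^2(1+cx)s_x^2}=\frac{136}{175}$. Averaging over $\phi$ then gives
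\begin{equation}
\begin{split}
V_{11}&=\tfrac{33}{32}\big(\tfrac{24}{35}SG_4+\tfrac{32}{35}T_4\big)-\tfrac{12}{35}U_4=0.5973\,S+1.6151,\\
V_{22}&=\tfrac{2}{35}(SG_2-U_2)+\tfrac17T_2=0.05672\,S+0.3060,\\
V_{12}&=4\cdot\tfrac{136}{175}\cdot\tfrac4{35}\cdot\tfrac9{16}\,a_L=0.1998\,a_L.
\end{split}
\label{V}
\end{equation}

{\it (iii) Fully hadronic $W$ pairs.} We assume that the jet charges are unknown and that $W$ and $Z$ jets cannot be separated, so all hadronic $ZZ$ events enter as background. Their amplitude follows from Eq.~(\ref{TT}) by two changes. The coupling $g^2/2$ becomes $g^2z_{L,R}^2/[4(1+t_W^2)]$, with SM values of $z_{L,R}$, and the crossed diagram supplies a factor $1+t/u=1+1/r$. For right-handed muons the roles of $J_z=\pm2$ are exchanged.

Averaging over both quark--antiquark assignments, and including the factor $\frac12$ for identical bosons, we find
\begin{equation}
\begin{split}
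f_h={}&S+\big[1+\rho\,(1+1/r)^2\big]\big[(1+r^2)P_xP_y-2r\cos2\phi\big]
+2a_L(r-1)\frac{xy\cos\phi}{s_xs_y},\\
\rho={}&\frac{z_L^4+z_R^4}{8(1+t_W^2)^2}\Big(\frac{0.699}{0.676}\Big)^2=0.029.
\end{split}
\end{equation}
Here 0.699 and 0.676 are the hadronic branching fractions of the $Z$ and the $W$. The weight
\begin{equation}
\psi_3=s_c^4s_x^2s_y^2\big(1+\tfrac14\cos2\phi\big)
\end{equation}
is unchanged when the two jets are exchanged, so it needs no charge measurement. The last term of $f_h$ is odd in $y$ and drops out. We have $\av{s_c^8}=\frac{128}{231}$, and the Beta integrals give $\av{s_c^8r^{\pm1}}=\frac65\av{s_c^8}$ and $\av{s_c^8r^{\pm2}}=\frac{21}{10}\av{s_c^8}$. Therefore
\begin{equation}
\begin{split}
\Delta\av{\psi_3f_h}&=\tfrac{384}{875}\,\Delta S,\\
V_{33}&=\tfrac{128}{231}\big(\tfrac{24}{35}\big)^2
\Big\{\tfrac{33}{32}\Big[S+\tfrac{16}{9}\big(\tfrac{31}{10}+11\rho\big)\Big]-\tfrac35-\tfrac{11}{5}\rho\Big\}\\
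&=0.2687\,S+1.460.
\end{split}
\label{had}
\end{equation}

The efficiency of this sample is an additional assumption. The value $\epsilon_Z=0.26$ refers to $Z\to q\bar q$ and $H\to b\bar b$, and so corresponds to a selection efficiency of $0.26/(0.70\times0.58)=0.64$ for two boosted jets. We adopt the same figure, which gives $\epsilon_h=0.676^2\times0.64=0.29$.

Quark pairs are about 60 times as frequent as $ZH$ events \cite{BFW}, and their charge-symmetrized distribution is $\frac38(1+c^2)$. Suppose that a fraction $m$ of them passes the selection, independently of angle. Since $\psi_3^2\le\frac{25}{16}s_c^8$, they add at most $27mN_0$ to the variance $\epsilon_hN_0V_{33}=0.58N_0$. This is below 5\% for $m=10^{-3}$, or about 3\% per jet, and we neglect it.

Restricting the acceptance to $|c|<0.98$ changes Eqs.~(\ref{shift}), (\ref{V}) and (\ref{had}) only at the per-mille level, because their integrands vanish at $c=\pm1$.

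\section{Sensitivities on the anomalous couplings} \label{Sec4}

We form the usual Gaussian $\chi^2$ from the $ZH$ count and the sums $M_1$, $M_2$ and $M_3$. As in Ref.~\cite{Spor1}, the uncertainties are evaluated in the SM. Equations~(\ref{poisson}), (\ref{shift}) and (\ref{had}) give
\begin{equation}
\chi^2=K_Z\,\Delta R^2+(K_s+K_h)\,\Delta S^2-K_\times\,\Delta S\,\Delta a_L+K_a\,\Delta a_L^2.
\label{chi}
\end{equation}
With $D=V_{11}V_{22}-V_{12}^2$, the coefficients are
\begin{equation}
\begin{gathered}
K_Z=\frac{\epsilon_ZN_0}{R},\qquad K_h=\frac{\epsilon_hN_0}{V_{33}}\Big(\frac{384}{875}\Big)^2,\\
(K_s,K_\times,K_a)=\frac{\epsilon_sN_0}{D}
\Big(\big(\tfrac{16}{25}\big)^2V_{22},\ 2\cdot\tfrac{16}{25}\cdot\tfrac{48}{125}V_{12},\ \big(\tfrac{48}{125}\big)^2V_{11}\Big).
\end{gathered}
\end{equation}

We also consider the polarized option of Ref.~\cite{BFW}, in which the luminosity is divided equally between $(P_{\mu^-},P_{\mu^+})=(\mp0.3,\pm0.3)$. The two helicity configurations then have weights $\lambda_{L,R}=(1\mp P_{\mu^-})(1\pm P_{\mu^+})$. In each run, $N_0$ becomes $\lambda_LN_0/2$, and $a_R^2$ and $z_R^2$ are multiplied by $\lambda=\lambda_R/\lambda_L$. In $\rho$, the term $z_R^4$ is also multiplied by $\lambda$, which gives $\rho=0.022$ and $0.054$ in the two runs. The coefficients are listed in Table~\ref{tab2}.

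\begin{table}[ht]
\caption{Coefficients of Eq.~(\ref{chi}).}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Run & $\lambda$ & $K_Z$ & $K_s$ & $K_h$ & $K_\times$ & $K_a$\\ \hline
Unpolarized, 10 ab$^{-1}$ & 1 & 440.5 & 96.8 & 40.0 & 71.5 & 234.4\\
$(-0.3,+0.3)$, 5 ab$^{-1}$ & 0.290 & 532.3 & 87.0 & 35.6 & 66.5 & 206.3\\
$(+0.3,-0.3)$, 5 ab$^{-1}$ & 3.449 & 53.0 & 19.7 & 8.3 & 13.0 & 50.6
\end{tabular}
\end{ruledtabular}
\end{table}

For one nonzero coefficient at a time, Eq.~(\ref{az}) gives
\begin{equation}
\begin{aligned}
b=0:\quad&\Delta a_L=w, &&\Delta R=1.4w+w^2, &&\Delta S=\Delta R+1.2w,\\
w=0:\quad&\Delta a_L=0.3b, &&\Delta R=(0.72\lambda-0.42)b+(0.09+0.36\lambda)b^2, &&\Delta S=\Delta R+1.2b.
\end{aligned}
\end{equation}
Thus $\chi^2=\xi^2(\alpha_0+\alpha_1\xi+\alpha_2\xi^2)$, with $\xi=w$ or $b$. Table~\ref{tab3} gives these polynomials and the solutions of $\chi^2=3.84$. Analysis A uses only samples (i) and (ii), which are the diboson samples of Ref.~\cite{BFW}. Analysis B adds sample (iii).

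\begin{table}[ht]
\caption{The $\chi^2$ polynomials and the 95\% C.L. limits, in units of $10^{-6}$.}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Analysis & $(\alpha_0,\alpha_1,\alpha_2)$ for $b$ & $\cHB$ & $(\alpha_0,\alpha_1,\alpha_2)$ for $w$ & $\cHW$\\ \hline
Counting (check) & (148, 184, 99) & $[-11.6;9.5]$ & (1190, 1484, 489) & $[-3.8;3.6]$\\
A & (246, 240, 109) & $[-8.6;7.6]$ & (1567, 1665, 537) & $[-3.3;3.1]$\\
B & (336, 294, 117) & $[-7.3;6.6]$ & (1837, 1873, 577) & $[-3.0;2.9]$\\
A, polarized & (535, 443, 152) & $[-5.7;5.3]$ & (1919, 2114, 692) & $[-3.0;2.8]$\\
B, polarized & (658, 529, 168) & $[-5.1;4.8]$ & (2215, 2342, 736) & $[-2.8;2.6]$
\end{tabular}
\end{ruledtabular}
\end{table}

The first row checks that the gain does not come from different inputs. There we count the semileptonic events with $c<0.17$ instead of weighting them. If $\Theta$ is the indicator of this cut, then $\av{\Theta}=0.626$ and $\av{r^2\Theta}=0.340$, and the sample contributes
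\begin{equation}
\epsilon_sN_0\,\frac{\av{\Theta}^2\,\Delta S^2}{(S+4)\av{\Theta}+4\av{r^2\Theta}}=48.3\,\Delta S^2
\label{count}
\end{equation}
to $\chi^2$. The resulting interval for $\cHW$ reproduces the inclusive result of Ref.~\cite{BFW}, and the one for $\cHB$ is about 5\% wider than theirs. Relative to Eq.~(\ref{count}), the weights $\psi_1$ and $\psi_2$ multiply this sample's contribution to $\alpha_0$ by 1.9 for $\cHB$ and by 2.2 for $\cHW$.

For unpolarized analysis B, and in units of $10^{-6}$, the $3\sigma$ and $5\sigma$ thresholds are $[-11;10]$ and $[-20;16]$ for $\cHB$. For $\cHW$ they are $[-4.7;4.4]$ and $[-8.0;7.1]$. When both coefficients vary, the region $\chi^2\le5.99$ projects onto $\cHB\in[-16;30]$ and $\cHW\in[-19;6.1]$.

{\it Dependence on the assumptions.} The azimuths are the hardest variables to reconstruct. Dropping $\psi_2$ and the $\cos2\phi$ factors leaves only $c$ and energy fractions. Then $K_s=88.3$, $K_h=38.0$ and $K_\times=K_a=0$, and the limits of analysis B widen by 2\% for $\cHB$ and 3\% for $\cHW$. If instead one third of sample (ii), corresponding to $\tau$ decays, can only be counted, they widen by 5\% and 4\%.

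Table~\ref{tab3} contains statistical errors only. In the SM $\av{\psi_1f_s}=5.95$, so $M_1$ is measured to 1.1\%, and systematic errors must be smaller than this for the table to apply. With a 1\% normalization error on both, $M_1$ alone still carries 1.4 times the information of the count in Eq.~(\ref{count}).

For the 15\% uncertainty considered in Ref.~\cite{Spor1}, we keep only the $ZH$ count and $M_2$, and assign that error to each independently. Then $\chi^2=54\,\Delta R^2+23.5\,\Delta a_L^2$. The limits become $\cHB\in[-6.7;3.1]\times10^{-5}$ and $\cHW\in[-1.3;1.0]\times10^{-5}$.

{\it Electroweak radiation.} Radiative corrections are large at 10 TeV. At double-logarithmic accuracy, Eq.~(14) of Ref.~\cite{Chen} states that an amplitude with no additional massive boson equals the Born amplitude times
\begin{equation}
\exp\Big[-\frac{\ell}{2}\sum_i\big(C_i+t_W^2Y_i^2\big)\Big],\qquad
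\ell=\frac{g^2}{16\pi^2}\ln^2\frac{s}{m_W^2}=0.25,
\end{equation}
where $C_i$ and $Y_i$ are the isospin Casimir and the hypercharge of leg $i$. The sum is 3.3 for $a_L$, 2.25 for $a_R$ and 5.65 for the transverse amplitudes. Up to an overall factor, Eq.~(\ref{fs}) therefore still holds, with $a_L\to1.341\,a_L$ and $a_R\to1.530\,a_R$, so that $S=3.88$.

In units of the rescaled $\epsilon_sN_0$, Eq.~(\ref{V}) now gives $(K_s,K_\times,K_a)=(0.111,0.088,0.298)$. Equation~(\ref{count}) gives 0.065 when its cut is moved to the more favorable value $c<0.3$. The weights thus still multiply the information in the exclusive semileptonic sample by 1.6 for $\cHB$ and 1.7 for $\cHW$.

{\it A bound on further improvement.} Consider unpolarized beams, the tree-level amplitudes above, and any selection and any set $X$ of measured variables. The event density has the form $\nu(X)=\int d\mu\,P(X|\Omega)\,|A(\Omega)|^2$. Here $\Omega$ comprises the true kinematics and the muon helicities, $d\mu$ is $N_0$ times the measure of $\av{\cdot}$, and the detector response obeys $\int P\,dX\le1$. The Cauchy--Schwarz inequality gives $(\partial_\xi\nu)^2\le4\nu\int d\mu\,P\,|\partial_\xi A|^2$. By Eq.~(\ref{A}), the Fisher information in $W$ pairs therefore satisfies
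\begin{equation}
{\cal F}_{WW}=\int dX\,\frac{(\partial_\xi\nu)^2}{\nu}\le4N_0\big[(\partial_\xi a_L)^2+(\partial_\xi a_R)^2\big].
\end{equation}
This is the standard argument behind the quantum Fisher bound \cite{BC}.

For $ZH$, the shape of the full distribution does not depend on $\xi$, so ${\cal F}_{ZH}\le N_0(\partial_\xi R)^2/R$. No other two-body amplitude depends on $w$ or $b$ at leading power. Backgrounds and confusion between channels can only lower the information. Adding the two bounds gives ${\cal F}\le1.906N_0$ for $b$ and ${\cal F}\le6.306N_0$ for $w$. By the Cram\'er--Rao inequality, the standard deviation $\sigma$ of any unbiased estimator obeys, at the SM point,
\begin{equation}
1.96\,\sigma(\cHB)\ge2.4\times10^{-6},\qquad 1.96\,\sigma(\cHW)\ge1.3\times10^{-6}.
\label{floor}
\end{equation}
Analysis B is within factors of 2.9 and 2.3 of these values.

{\it CP-violating coefficients.} After integration by parts and use of the Bianchi identity, both CP-violating operators in Eq.~(\ref{lag}) contain $-\frac{gg'}{4m_W^2}\Phi^\dagger\sigma_k\Phi\,W^k_{\mu\nu}\widetilde B^{\mu\nu}$. Their other terms are total derivatives when $\Phi$ takes its vacuum value. The three-boson vertex is thus $ig'\widetilde\kappa\,W^-_\mu W^+_\nu\widetilde B^{\mu\nu}$, with $\widetilde\kappa=\widetilde c_{HB}+\widetilde c_{HW}$.

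Up to a conventional overall sign, this vertex adds $g'^2Y_\mu\widetilde\kappa\,\bm j\cdot(\bm\epsilon_-^*\times\bm\epsilon_+^*)/\sqrt s$ to the amplitude, where $Y_\mu$ is the muon hypercharge. The $z$ components of the polarization vectors are enhanced by $\gamma=\sqrt s/(2m_W)$. Keeping these terms and using Eq.~(\ref{dec}), we find
\begin{equation}
\begin{split}
\delta A_L&=\frac{ik}{\sqrt r}\Big(\zeta_1-\frac r{\zeta_1}\Big)-(1\to2),\qquad k=t_W^2\gamma\,\widetilde\kappa=18.7\,\widetilde\kappa,\\
\delta A_R&=-\frac{2ik}{\sqrt r}\Big(r\zeta_1-\frac1{\zeta_1}\Big)-(1\to2).
\end{split}
\end{equation}
We average over the hadronic decay, using $\av{|\zeta_2|^{\pm2}}=2$. The term of $f$ linear in $k$ is then
\begin{equation}
\delta f=\frac{4k\sin\varphi_\ell}{s_cs_x}\Big\{(1-c)\big[r^2(1+x)-(1-x)\big]+a_L(1+cx)-2a_R(1-cx)\Big\}.
\end{equation}
Here $\varphi_\ell$ is the azimuth of the charged lepton. The formula holds for both charges, because the sign from $1\leftrightarrow2$ is cancelled by $\varphi_{\ell^+}=\varphi_\nu+\pi$.

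Take $\psi_4=(2c+x)\,s_cs_x\sin\varphi_\ell$. The SM and $k^2$ terms are even in the azimuths and do not contribute to its mean. The $a_{L,R}$ terms drop out under $(c,x)\to(-c,-x)$. What remains is
\begin{equation}
\begin{split}
\av{\psi_4f}&=2k\Big\langle(2c+x)\Big[\frac{(1+c)^2}{1-c}(1+x)-(1-c)(1-x)\Big]\Big\rangle=\tfrac{48}{5}\,k,\\
V_{44}&=\tfrac12\av{(2c+x)^2s_c^2s_x^2(S+2T)}=\tfrac8{35}S+\tfrac{136}{175}+\tfrac{464}{25}=19.8.
\end{split}
\end{equation}
Hence $\chi^2=2950\,k^2$, which the cut $|c|<0.98$ lowers by 3\%. The 95\% C.L. limit is
\begin{equation}
|\widetilde c_{HB}+\widetilde c_{HW}|<2.0\times10^{-3}.
\label{cpv}
\end{equation}

{\it Validity of the effective theory.} The limits of analysis B correspond to interaction scales $m_W/\sqrt{|\overline c|}$ of about 30 TeV for $\cHB$ and 46 TeV for $\cHW$. Like every limit drawn from annihilation at 10 TeV, ours apply only if the new particles are well above that energy. The scale for Eq.~(\ref{cpv}) is only about 2 TeV, so that result should be read as a bound on the anomalous vertex at $\sqrt s=10$ TeV.

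\section{Conclusions} \label{Sec5}

We have obtained limits on $\cHB$ and $\cHW$ at the 10 TeV muon collider from the $ZH$ rate and three weighted sums over $W$-pair events. Table~\ref{tab4} compares them with earlier projections for the same energy and luminosity. The entries of Ref.~\cite{BFW} come from its Table 4. They are stated there for $C_{W,B}$ in units of $(100~{\rm TeV})^{-2}$ and hold equally for $C_{HW,HB}$ by its Eq.~(3). We convert them with $\overline c=m_W^2C$.

\begin{table}[ht]
\caption{Single-coefficient 95\% C.L. limits at $\sqrt s=10$ TeV and 10 ab$^{-1}$, in units of $10^{-6}$, without systematic uncertainties.}
\label{tab4}
\begin{ruledtabular}
\begin{tabular}{llcc}
Beams & Analysis & $\cHB$ & $\cHW$\\ \hline
Unpolarized & $Z\gamma\gamma$ \cite{Spor1} & $[-5800;5700]$ & $[-4700;3500]$\\
 & $HZZ$ \cite{Spor2} & $[-240;230]$ & $[-200;90]$\\
 & Inclusive \cite{BFW} & $[-11.0;9.0]$ & $[-3.8;3.6]$\\
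 & Differential \cite{BFW} & $[-10.3;8.4]$ & $[-3.6;3.4]$\\
 & With $WWH$ \cite{BFW} & $[-11.0;9.0]$ & $[-3.4;3.2]$\\
 & This study, A & $[-8.6;7.6]$ & $[-3.3;3.1]$\\
 & This study, B & $[-7.3;6.6]$ & $[-3.0;2.9]$\\ \hline
Polarized & Ref.~\cite{BFW} & $[-6.5;5.9]$ & $[-3.4;3.2]$\\
 & This study, A & $[-5.7;5.3]$ & $[-3.0;2.8]$\\
 & This study, B & $[-5.1;4.8]$ & $[-2.8;2.6]$
\end{tabular}
\end{ruledtabular}
\end{table}

The intervals of analysis B are about 800 and 1400 times shorter than those of Ref.~\cite{Spor1}. Most of this factor comes from using two-body final states, an idea due to Ref.~\cite{BFW}. The improvement over that work is moderate. On the same samples, analysis A shortens its best intervals by factors of 1.15 for $\cHB$ and 1.10 for $\cHW$. With the hadronic sample, the factors relative to its best unpolarized entries, including the one with $WWH$, are 1.35 and 1.10. These correspond to about 1.8 and 1.2 times the luminosity. For polarized beams the factors are 1.26 and 1.21. Equation~(\ref{floor}) shows that another order of magnitude is not available from two-body final states with unpolarized beams.

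The limit on $\widetilde c_{HB}$ is 140 times tighter than $[-0.26;0.30]$ from Ref.~\cite{Spor1}, and nine times tighter than $[-0.017;0.019]$ from Ref.~\cite{Gurkanli}. We have not compared it with the Warsaw-basis projections of Ref.~\cite{VBFCP}. Electric dipole moments give stronger indirect bounds unless there are cancellations.

Two limitations remain. First, the gain concerns single-coefficient limits. In the two-parameter fit, the $WWH$ analysis of Ref.~\cite{BFW} gives a shorter range for $\cHW$ than ours. It uses different events and could be combined with our weights. Second, we have performed no detector simulation, and our intervals are tree-level projections. The fit of Ref.~\cite{Chen}, which includes radiation, reaches roughly $8\times10^{-6}$ for $\cHB$ and $4\times10^{-6}$ for $\cHW$ and is not directly comparable with them. We have shown that most of the gain survives in its exclusive $W$-pair sample at double-logarithmic accuracy. A complete resummed fit with these weights is left for future work.

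\end{document}
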